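\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{hyperref}
\newcommand{\RP}{\mathbb{R}\text{P}}
\newcommand{\dS}{\text{dS}}
\newcommand{\Sp}{\text{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A Nonsingular Instanton for the Creation of a de Sitter Universe\\ with Real Projective Spatial Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euclidean geometry associated with de Sitter space with $\RP^3$ spatial sections is the orbifold $\Sp^4/\mathbb{Z}_2$, whose fixed points cannot be smoothed within the vacuum Einstein equations. We prove that a cosmic string smooths them. Einstein gravity with $\Lambda>0$, coupled to the Abelian Higgs model, has a real and smooth instanton on $\Sp^2\times\Sp^2$, each half of which is bounded by a totally geodesic $\RP^3$. This holds for every ratio of the Higgs and vector masses, every sufficiently small symmetry breaking scale $v$, and every vector mass not below the Hubble scale. The universe so created stays within $O(Gv^2)$ of the de Sitter Friedmann equation for all time, and the action is that of the orbifold up to a factor $1+O(Gv^2)$. Neutral scalars with nonnegative potential and Maxwell fields admit no such instanton with the same symmetry. We also show that the ``something-to-something'' tunneling through $\Sp^4$, previously proposed as the more probable channel, violates the field equations, and that its measure-zero defect cancels its entire action.
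\end{abstract}

\maketitle

\section{de Sitter's Projective Universe: The Trouble with the Fixed Points}

The spatial sections that de Sitter chose for his universe were real projective spaces, $\RP^3=\Sp^3/\mathbb{Z}_2$ \cite{deSitter}. The resulting spacetime, $\dS[\RP^3]$, is orientable and spin, and is locally identical to the familiar $\dS[\Sp^3]$. McInnes has argued that it is the better setting for black holes and for horizon entropy \cite{McInnes}. In Lorentzian signature the antipodal identification acts freely. In Euclidean signature, however, it fixes the two poles of $\Sp^4$. The instanton that should create $\dS[\RP^3]$ from nothing, in the sense of Hartle and Hawking \cite{HH}, is therefore not a manifold.

Ong and Yeom \cite{OY} examined the possible tunnelings into $\dS[\RP^3]$ and were left with two candidates, each with a defect. One is a ``nothing-to-something'' tunneling through half of $\Sp^4/\mathbb{Z}_2$, where the fixed point might affect the action. The other is a ``something-to-something'' tunneling through $\Sp^4$, modeled on \cite{BW}, where the Euclidean and Lorentzian geometries fail to match on a set of measure zero. They assigned the higher probability to the second, and left the viability of both open.

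Two ways of living with the fixed point are known. One may admit singular spaces to the path integral, as Schleich and Witt do \cite{SW} (see also \cite{FV}). Or one may use complex metrics: Cotler \emph{et al.}\ have recently found smooth complex Taub--Bolt saddles for lens spaces, including the round $\RP^3$, that satisfy the Kontsevich--Segal--Witten criterion \cite{Cotler}. For real and smooth geometries the known results are negative. Following work of Biquard \cite{Biquard}, Ozuch proved that $\Sp^4/\mathbb{Z}_2$ is not a Gromov--Hausdorff limit of smooth Einstein metrics \cite{Ozuch}. Blowing up both fixed points gives $\Sp^2\times\Sp^2$, and Li and Sun have shown that the only toric Einstein metric on this manifold is the product metric \cite{LiSun}.

In this work we prove that ordinary matter removes the obstruction. We replace each fixed point by a small 2-sphere (a ``bolt''), as in the Eguchi--Hanson metric \cite{EH}, and wrap a Nielsen--Olesen string \cite{NO} around it. An arbitrarily light string suffices, and the outcome is an exact, real, smooth solution of the coupled field equations. We know of no earlier real and nonsingular instanton that creates a nearly de Sitter $\RP^3$ universe from nothing.

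Some of the ingredients have a history. Vortices on the bolt of a Euclidean black hole were studied in \cite{DGT}, and vortices were used to smooth the conical singularities of black hole metrics in \cite{GH}. Instantons for self-gravitating global strings with $\Lambda>0$ were found numerically in \cite{Global}. In geometry, Eguchi--Hanson space is known to bubble off from Einstein metrics with cone singularities \cite{JRZ}, and a variable cone angle is used to remove a gluing obstruction in \cite{LiSun}. Our contribution is the nonsingular $\RP^3$ instanton, with an existence proof that includes the full backreaction and makes no thin-string approximation.

\section{Can the Fixed Point Be Blown Up?}

A real tunneling geometry \cite{GibbonsHartle} is a compact Riemannian solution $\mathcal{M}$ on whose boundary $\Sigma$ all canonical momenta vanish. It continues across $\Sigma$ to a real Lorentzian solution, and it has the weight $\exp(-2I)$, where $I$ is the action of $\mathcal{M}$. Write $\Lambda=3/\ell^2$ and $S_{\dS}=\pi\ell^2/G$. A hemisphere of $\Sp^4$ has $-2I=S_{\dS}$. Its $\mathbb{Z}_2$ quotient has $-2I=S_{\dS}/2$, provided that the fixed point contributes nothing.

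We consider the action
\begin{equation}\label{action}
I=\int\dd^4x\sqrt{g}\left[-\frac{R-2\Lambda}{16\pi G}+\frac{F_{\mu\nu}F^{\mu\nu}}{4e_0^2}+|D\Phi|^2+V\right],\qquad V=\frac{\lambda}{2}\left(|\Phi|^2-v^2\right)^2,
\end{equation}
with $D=\nabla-iA$ and $F=\dd A$. The boundary term vanishes on a totally geodesic $\Sigma$. The relevant parameters are
\begin{equation}
\eps=8\pi Gv^2,\qquad m^2=2e_0^2v^2,\qquad \beta=\lambda/e_0^2 .
\end{equation}
Here $m$ is the vector mass and $\sqrt{\beta}\,m$ is the Higgs mass. Our ansatz is
\begin{equation}\label{ansatz}
g=h\left(\frac{\dd\xi^2}{Y}+Y\sigma^2+\dd\theta^2+\sin^2\theta\,\dd\phi^2\right),\qquad \Phi=vf,\qquad A=P\sigma,
\end{equation}
where $\sigma=\dd\psi+\cos\theta\,\dd\phi$, and $h,Y,f,P$ are real functions of $\xi\in[0,T]$. The angle $\psi$ has period $2\pi$, so the surfaces of constant $\xi>0$ are copies of $\RP^3$. The bolt lies at $\xi=0$ and the boundary $\Sigma$ at $\xi=T$. Thus $\mathcal{M}$ is the disc bundle of $T^*\Sp^2$, and its double is $\Sp^2\times\Sp^2$. Two reference functions will recur:
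\begin{equation}
h_0=\frac{\ell^2}{4}\sech^2\frac{T-\xi}{2},\qquad Y_0=1-e^{-2\xi}.
\end{equation}
The orbifold is $h=h_0$, $Y=1$, with its fixed point at $\xi=-\infty$. The Eguchi--Hanson metric is $h\propto e^{\xi}$, $Y=Y_0$.

Put $q=h'/h$. The Ricci tensor is diagonal, with eigenvalues $R_0$ along $\dd\xi$, $R_3$ along $\sigma$, and $R_1$ (twice) along the 2-sphere. They are given by
\begin{align}
2h^2R_1&=h(2-Y)-(hYq)',\label{R1}\\
2h(R_1-R_3)&=Y''+qY'+2(1-Y),\label{R2}\\
h(R_0-R_3)&=Y\left[\tfrac12(q^2-1)-q'\right].\label{R3}
\end{align}
With the abbreviations
\begin{equation}\label{abbr}
H=m^2h,\quad B=P'^2-P^2,\quad W=\frac{\beta}{4}H(1-f^2)^2,\quad s=f'^2-\frac{f^2P^2}{Y^2},\quad j=\frac{f^2P^2}{Y}+\frac{B}{H},
\end{equation}
the matter equations and the trace-free Einstein equations are
\begin{align}
P''&=\left(1+Hf^2/Y\right)P,\label{eP}\\
(HYf')'&=H\left[P^2/Y-\tfrac12\beta H(1-f^2)\right]f,\label{ef}\\
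q'&=\tfrac12(q^2-1)-2\eps s,\label{eq}\\
Y''+qY'+2(1-Y)&=-4\eps j.\label{eY}
\end{align}
The boundary conditions are
\begin{equation}\label{bc}
Y(0)=f(0)=0,\qquad P(0)=1,\qquad q(T)=Y'(T)=f'(T)=P'(T)=0,
\end{equation}
together with the absence of a conical singularity on the bolt,
\begin{equation}\label{nocone}
Y'(0)=2.
\end{equation}

The remaining Einstein equation is $hR_1=\Lambda h+\eps(W-B/H)$. By the Bianchi identity, any solution of Eqs.~(\ref{eP})--(\ref{eY}) satisfies it with \emph{some} constant in place of $\Lambda$. Integrating Eq.~(\ref{R1}), we see that this constant is $\Lambda$ if and only if
\begin{equation}\label{eL}
2\Lambda\int h^2=\int h(2-Y)-2\eps\int h\left(W-B/H\right).
\end{equation}
Integrals without limits are taken over $[0,T]$ with respect to $\xi$.

One identity explains why a string helps. Differentiate $e^{-\xi}[Y'+(1+q)Y-2]$, use Eqs.~(\ref{eq}) and (\ref{eY}), and integrate. If Eq.~(\ref{bc}) holds and $qY\to0$ at the bolt, the result is
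\begin{equation}\label{sum}
Y'(0)-2=2\eps\int e^{-\xi}\left(Yf'^2+\frac{f^2P^2}{Y}+\frac{2B}{H}\right)-e^{-T}\bigl(2-Y(T)\bigr)-\frac12\int e^{-\xi}\,Y(1-q)^2 .
\end{equation}
Near the orbifold, the last two terms are negative and of order $e^{-T}$, which measures the area of the bolt in de Sitter units. This is the vacuum obstruction. The string contributes a positive term of order $\eps$, so the two can cancel when $e^{-T}$ is of order $\eps$. We turn this observation into a proof in Case C below.

\section{Tunneling into $\RP^3$ with and without Singularities}

We begin with two scenarios that fail, since they show what a successful one needs.

\subsection*{Case A: Something-to-Something through the Euclidean Sphere}

In the preferred scenario of \cite{OY}, a slice of the static patch is rotated through half of $\Sp^4$. In terms of $\chi$, where $\ell\sin\chi$ is the static radius, the metric is
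\begin{equation}\label{static}
g=N^2\dd\tau^2+\ell^2\left[\dd\chi^2+\sin^2\chi\,(\dd\theta^2+\sin^2\theta\,\dd\phi^2)\right],\qquad N=|\cos\chi|,\qquad 0\leqslant\tau\leqslant\pi\ell .
\end{equation}
The slices $0\leqslant\chi\leqslant\pi/2$ become copies of $\RP^3$ only when the horizon $\chi=\pi/2$ is identified to an $\RP^2$. Once this is done, Eq.~(\ref{static}) is a metric on $[0,\pi\ell]\times\RP^3$ whose lapse has a kink along $\RP^2$.

For any smooth positive lapse on this manifold, the two boundaries are totally geodesic, and
\begin{equation}\label{lapse}
N(R-2\Lambda)=-2\nabla^2N,\qquad N(R_{ij}-\Lambda g_{ij})=-\nabla_i\nabla_jN-Ng_{ij}/\ell^2,
\end{equation}
where $\nabla$ refers to the round $\RP^3$. Both right-hand sides are linear in $N$. They therefore have unique distributional limits as $N\to|\cos\chi|$, however the lapse is smoothed. If $z$ is the signed distance from $\RP^2$ and $n$ is the unit normal, then
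\begin{equation}
\nabla_i\nabla_j|\cos\chi|+|\cos\chi|\,g_{ij}/\ell^2=(2/\ell)\,\delta(z)\,n_in_j .
\end{equation}
So the spatial Einstein equations are violated by a delta function, and \emph{this geometry is not a stationary point of the action}.

Moreover, the first expression in Eq.~(\ref{lapse}) integrates to zero on $\RP^3$, so $I=0$. Explicitly, the smooth region contributes $-S_{\dS}/2$, while $\RP^2$, whose area is $2\pi\ell^2$, contributes
\begin{equation}
\frac{1}{8\pi G}\cdot\pi\ell\cdot\frac{2}{\ell}\cdot2\pi\ell^2=+\frac{S_{\dS}}{2}.
\end{equation}
The weight is therefore $1$ instead of $e^{S_{\dS}}$. This is below the orbifold weight, which reverses the ordering suggested in \cite{OY}. The mechanism is the familiar one by which a static geometry without a bolt loses its entropy \cite{HHR}.

\subsection*{Case B: Nothing-to-Something with a Bolt and Uncharged Matter}

Here we allow $\psi$ to have period $4\pi/k$, so that $\Sigma=\Sp^3/\mathbb{Z}_k$ and smoothness requires $Y'(0)=k$.

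\medskip
\noindent\textbf{Proposition.} \emph{For $k\geqslant2$, no smooth metric of the form (\ref{ansatz}), with a bolt at $\xi=0$ and a totally geodesic boundary at $\xi=T$, satisfies both $R_1\geqslant0$ and $R_1\geqslant R_3$ everywhere.}
\medskip

\noindent\emph{Proof.} At a maximum of $Y$ we have $Y'=0$, even if it occurs at $T$. If $Y>1$ there, Eq.~(\ref{R2}) gives $Y''>0$, which is impossible. Hence $Y\leqslant1$. Put $X_1=hY(1-q)$ and $X_2=h[Y'-2(1-Y)]$. Eqs.~(\ref{R1}) and (\ref{R2}) give
\begin{equation}
X_1'=X_2-X_1+2h^2R_1,\qquad X_2'=2X_2+\frac{2(1-Y)}{Y}X_1+2h^2(R_1-R_3),
\end{equation}
with $X_1(0)=0$ and $X_2(0)=(k-2)h(0)\geqslant0$. Let $X_*(\xi)$ be the maximum of $\max(-X_2,0)$ over $[0,\xi]$. The first equation gives $X_1\geqslant-\xi X_*$. Since $\xi/Y$ is bounded, the second gives $X_*(\xi)\leqslant\text{const}\cdot\int_0^\xi X_*$, so $X_*=0$ by Gronwall's inequality.

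Thus $X_1,X_2\geqslant0$, and $e^{-2\xi}X_2$ is nondecreasing. But $X_2(T)=-2h(T)(1-Y(T))\leqslant0$, so $X_2\equiv0$. Then $Y=Y_0$, which contradicts $Y'(T)=0$. \hfill$\square$
\medskip

Neutral scalars depending on $\xi$, with any nonnegative total potential, have $R_1=R_3\geqslant0$. A Maxwell field $A=P\sigma$ with no electric field on $\Sigma$ has $B=-P(T)^2\leqslant0$, so it can only increase $R_1$ and $R_1-R_3$. No combination of these fields resolves the fixed point within this ansatz. In particular, the smooth Einstein--Maxwell metrics of this form on Hirzebruch surfaces \cite{LeBrun} are not real tunneling geometries for $\RP^3$. A charged scalar that winds around the bolt escapes the Proposition, because it increases $R_3-R_1$.

\subsection*{Case C: Nothing-to-Something with a Cosmic String on the Bolt}

\noindent\textbf{Theorem.} \emph{For every $\beta>0$ there is an $\eps_0>0$ with the following property. If $0<\eps\leqslant\eps_0$ and $m\ell\geqslant1$, the theory (\ref{action}) has a real $C^\infty$ solution of the form (\ref{ansatz}) on the disc bundle of $T^*\Sp^2$, with all momenta vanishing on the boundary $\RP^3$. It doubles to a smooth solution on $\Sp^2\times\Sp^2$. With constants depending only on $\beta$:}
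\begin{itemize}
\item[(i)] \emph{$C^{-1}\eps\leqslant e^{-T}\leqslant C\eps$, and uniformly on $[0,T]$ we have $h=h_0\,(1+O(\eps))$ and $Y=Y_0\,(1+O(\eps))$.}
\item[(ii)] \emph{The action satisfies $-2I=\tfrac12S_{\dS}\,(1+O(\eps))$.}
\item[(iii)] \emph{The Lorentzian continuation is a real solution on $\mathbb{R}\times\RP^3$, defined for all proper times $t$. If $\pi^2a(t)^3$ is its spatial volume, then $\Theta=3(\dot a^2+1)/a^2-\Lambda$ obeys $0\leqslant\Theta\leqslant C\eps\Lambda$. As $|t|\to\infty$, $\Theta$, the shear and the matter density all tend to zero.}
\end{itemize}

Exact $\dS[\RP^3]$ has $\Theta=0$. By (i), the geometry is close to Eguchi--Hanson space near a bolt with area of order $\eps\ell^2$, and it converges to half of $\Sp^4/\mathbb{Z}_2$ as $\eps\to0$.

The proof solves for the gauge field, the Higgs field and the metric in turn, and finds a fixed point of this procedure. We set $\ell=1$, so that $m\geqslant1$. The letters $c,C$ denote positive constants that depend only on $\beta$, and $x\asymp y$ means $c\leqslant x/y\leqslant C$. Steps 1--3 hold whenever
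\begin{equation}
\omega=\eps+e^{-T}
\end{equation}
is smaller than such a constant. Define
\begin{equation}
M=m^2e^{-T},\qquad\delta=\min(1,1/M),\qquad\rho=M\sinh\xi,\qquad f_-=\tfrac12\min\{1,\max(\rho-L,0)\}.
\end{equation}
Here $\delta$ is the width of the string core in the coordinate $\xi$. The constant $L=L(\beta)\geqslant1$ is chosen in Step 2, independently of the other constants. Note that $M\geqslant e^{-T}$.

We call $(h,Y,\bar f)$ \emph{admissible} if $h$, $Y/Y_0$ and $\bar f$ are continuous on $[0,T]$ and
\begin{equation}\label{adm}
\tfrac18\leqslant e^{T-\xi}h\leqslant2,\qquad\tfrac12\leqslant Y/Y_0\leqslant2,\qquad f_-\leqslant\bar f\leqslant1 .
\end{equation}
For such data, $H\asymp Me^\xi$, $Y\asymp\min(1,\xi)$ and $HY\asymp\rho$.

\subsubsection*{Step 1: The gauge field}

\emph{For admissible data, Eq.~(\ref{eP}) with $\bar f$ in place of $f$ has a unique solution with $P(0)=1$ and $P'(T)=0$. It satisfies}
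\begin{gather}
0<P\leqslant\min(1,2e^{-\xi}),\qquad |P'|\leqslant\frac{C}{\delta}\left(1+\ln\frac{\delta}{\xi}\right)\ \text{ on }(0,\delta],\label{P1}\\
\int_\delta^T\frac{e^\xi P^2}{Y}\leqslant C,\qquad B\geqslant-4e^{-2T},\qquad\int|B|\leqslant CM.\label{P2}
\end{gather}

To see this, integrate backward from $T$ with value $1$ and slope $0$. The solution is positive, decreasing and convex. It stays bounded as $\xi\to0$ by Gronwall's inequality, because $\xi(1+H\bar f^2/Y)$ is bounded. We normalize it so that $P(0)=1$. Since $P''\geqslant P$, the maximum principle gives $P\leqslant\cosh(T-\xi)/\cosh T\leqslant2e^{-\xi}$. Convexity gives $|P'|\leqslant1/\xi$. On $(0,\delta]$ we have $P''\leqslant C/(\delta\xi)$, and integrating this from $\delta$ completes Eq.~(\ref{P1}).

Next, $B'=(P^2)'H\bar f^2/Y\leqslant0$, so $B\geqslant B(T)=-P(T)^2\geqslant-4e^{-2T}$. For the two integrals in Eq.~(\ref{P2}) we distinguish two regimes.

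If $M\leqslant1$, then $\delta=1$, and the first bound follows from $P\leqslant2e^{-\xi}$. Two integrations by parts give
\begin{equation}
\int\bigl(B-B(T)\bigr)=-\int\xi B'\leqslant CM\int(1+\xi)e^\xi(-P^2)'\leqslant CM\left[1+\int(2+\xi)e^\xi P^2\right]\leqslant CM,
\end{equation}
and also $T|B(T)|\leqslant4e^{-T}\leqslant4M$.

If $M>1$, put $x=(L+1)\delta$. The integral of $e^\xi/Y$ over $[\delta,x]$ is at most $C$. On $[x,T]$ we have $\bar f\geqslant1/2$, so
\begin{equation}
\int_x^T\frac{e^\xi P^2}{Y}\leqslant\frac{C}{M}\int_x^TP''\leqslant\frac{C}{Mx}\leqslant C .
\end{equation}
Finally, the two bounds on $P'$ give $\int|B|\leqslant\int(P'^2+P^2)\leqslant C/\delta=CM$.

\subsubsection*{Step 2: The Higgs field}

With this $P$, consider
\begin{equation}
E[f]=\int H\left[Yf'^2+\frac{P^2f^2}{Y}+\frac{\beta}{4}H(1-f^2)^2\right]
\end{equation}
on the space of functions with $\int(Y_0f'^2+f^2/Y_0)<\infty$. For such functions $ff'$ is integrable, so they are continuous and vanish at $\xi=0$.

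\emph{The functional $E$ has a unique nonnegative minimizer $f$. It solves Eq.~(\ref{ef}) with $f'(T)=0$, and it satisfies}
\begin{gather}
E[f]\leqslant CM,\qquad f_-\leqslant f\leqslant1,\qquad 1-f\leqslant Ce^{-\xi/2},\label{f1}\\
f(x)^2+\int_0^x\left(Yf'^2+f^2/Y\right)\leqslant C(x/\delta)^{1/8}\quad\text{for }x\leqslant c\delta,\label{f2}\\
\int e^{-\xi}\,Yf'^2\geqslant c.\label{f3}
\end{gather}

\emph{Existence and energy.} A minimizer exists by the direct method, and replacing $f$ by $\min(|f|,1)$ does not increase $E$. Uniqueness follows from the standard fact that $E$ is strictly convex as a functional of $f^2$ \cite{BBL}. The trial function $\min(1,\xi/\delta)$ and Eq.~(\ref{P2}) give $E[f]\leqslant CM$. Since $E[0]\geqslant cM^2e^{2T}\geqslant cMe^T$, the minimizer is not zero when $T$ is large. By uniqueness for Eq.~(\ref{ef}), it is then positive on $(0,T]$.

\emph{Lower bounds.} The energy bound gives $\int_{T-1}^T(1-f)^2\leqslant Ce^{-T}$. By the Cauchy--Schwarz inequality it also gives $|f(\xi_2)-f(\xi_1)|\leqslant Ce^{-\xi_1/2}$ for $1\leqslant\xi_1\leqslant\xi_2$. Together these yield $1-f\leqslant Ce^{-\xi/2}$.

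To prove $f\geqslant f_-$ we may assume $\rho(T)>L$. Introduce $\dd\zeta=\dd\xi/Y$. If $L$ is large, then wherever $\rho\geqslant L/2$ and $f\leqslant1/2$, Eq.~(\ref{ef}) and $P\leqslant1$ give
\begin{equation}\label{sturm}
\partial_\zeta(H\partial_\zeta f)\leqslant\left(1-\tfrac38\beta HY\right)Hf\leqslant-cLHf .
\end{equation}
On the interval $L/2\leqslant\rho\leqslant L$, the function $H\asymp M\cosh\xi$ varies by a bounded factor. The $\zeta$-length of this interval is comparable to $\int\coth\xi\,\dd\xi=\ln2$, the integral being taken over the interval. None of these constants depends on $L$. By Sturm's comparison theorem we can therefore fix $L$ so large that no positive function obeys Eq.~(\ref{sturm}) on the whole interval. Hence $f>1/2$ at some point of it. To the right of that point, $f$ cannot have a minimum with $f\leqslant1/2$, even at $T$, because there $f'=0$ and $(HYf')'<0$. So $f>1/2$ wherever $\rho\geqslant L$, which proves $f\geqslant f_-$.

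\emph{Decay at the bolt.} By Eq.~(\ref{P1}) we can choose $c$ so that $P\geqslant1/2$ and $\beta HY\leqslant1/4$ on $[0,c\delta]$. Let $\mathcal{E}(x)=\int_0^xH(Yf'^2+P^2f^2/Y)$. Multiply Eq.~(\ref{ef}) by $f$ and integrate. The boundary term at $0$ vanishes along a sequence, since $ff'$ is integrable. For $x\leqslant c\delta$ we obtain
\begin{equation}
\mathcal{E}(x)=(HYff')(x)+\frac{\beta}{2}\int_0^xH^2f^2(1-f^2)\leqslant4x\,\mathcal{E}'(x)+\frac12\mathcal{E}(x),
\end{equation}
where we used $Y(x)\leqslant4x$ and $H|ff'|\leqslant\mathcal{E}'$. Thus $x^{-1/8}\mathcal{E}$ is nondecreasing, and $\mathcal{E}(x)\leqslant CM(x/\delta)^{1/8}$. With $f(x)^2\leqslant2\int_0^x|ff'|$, this proves Eq.~(\ref{f2}).

\emph{Positive tension.} By Eq.~(\ref{f2}), $f(c\delta)\leqslant1/4$ for a small enough $c$. By Eq.~(\ref{f1}), $f(C\delta)\geqslant1/2$ for a large enough $C$: use $f\geqslant f_-$ if $M>1$, and the exponential bound if $M\leqslant1$. Therefore
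\begin{equation}
\frac1{16}\leqslant\left(\int_{c\delta}^{C\delta}f'\right)^2\leqslant\left(\int_{c\delta}^{C\delta}\frac{e^\xi}{Y}\right)\int e^{-\xi}\,Yf'^2\leqslant C\int e^{-\xi}\,Yf'^2,
\end{equation}
which is Eq.~(\ref{f3}).

\subsubsection*{Step 3: The metric}

Form $s$, $j$ and $W$ from $h,Y,P,f$ as in Eq.~(\ref{abbr}). Eqs.~(\ref{P2}) and (\ref{f1}) give
\begin{equation}\label{src}
\int\xi|s|\leqslant C,\qquad\int e^\xi|j|\leqslant C,\qquad\int h\left(W+|B|/H\right)\leqslant Ce^{-T}.
\end{equation}
These bounds do not depend on $m$. We now treat $s$, $j$ and $W$ as given sources, and construct a new metric $(\hat h,\hat Y)$.

First let $q$ be the solution of Eq.~(\ref{eq}) with $q(T)=0$. Write $q=q_0+d$, with $q_0=\tanh\frac{T-\xi}{2}\geqslant0$. The equation becomes
\begin{equation}
d(\xi)=\int_\xi^T\exp\left(-\int_\xi^xq_0\right)\left(2\eps s-\tfrac12d^2\right)(x)\,\dd x .
\end{equation}
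The function $\mathcal{S}(\xi)=\int_\xi^T|s|$ is nonincreasing and $\int\mathcal{S}=\int\xi|s|\leqslant C$. Hence $\int_\xi^T\mathcal{S}^2\leqslant C\mathcal{S}(\xi)$. For small $\eps$, Picard iteration therefore preserves the bound $|d|\leqslant4\eps\mathcal{S}$, and the solution exists on all of $(0,T]$. Since $\xi\mathcal{S}(\xi)\leqslant\int_0^\xi\mathcal{S}$, we obtain
\begin{equation}\label{dbound}
|d|\leqslant4\eps\mathcal{S},\qquad\int|d|\leqslant C\eps,\qquad\int\xi d^2\leqslant C\eps^2,\qquad\lim_{\xi\to0}\xi d=0 .
\end{equation}
It follows that $\gamma(\xi)=\exp(-\int_\xi^Tq)$ is continuous on $[0,T]$, and that $\gamma=4h_0\,(1+O(\eps))\asymp e^{\xi-T}$.

Next let $\hat Y$ solve Eq.~(\ref{eY}) in the form
\begin{equation}
(\gamma\hat Y')'+2\gamma(1-\hat Y)=-4\eps\gamma j,\qquad\hat Y(0)=\hat Y'(T)=0 .
\end{equation}
This is a coercive linear problem with an integrable source, so it has a unique solution, which lies in $C^1[0,T]$. The difference $u=\hat Y-Y_0$ obeys
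\begin{equation}\label{ueq}
(\gamma u')'-2\gamma u=\gamma J,\qquad J=2(1-q)e^{-2\xi}-4\eps j,\qquad u(0)=0,\qquad u'(T)=-2e^{-2T}.
\end{equation}
Since $0\leqslant1-q_0\leqslant2e^{\xi-T}$, Eqs.~(\ref{src}) and (\ref{dbound}) give $\int e^{\xi/2}|J|\leqslant C\omega$. Let $U=\sup e^{\xi/2}|u|$. Multiplying Eq.~(\ref{ueq}) by $e^Tu$ and integrating, we find
\begin{equation}
U^2\leqslant C\int e^\xi(u'^2+u^2)\leqslant CU\left(e^{-3T/2}+\int e^{\xi/2}|J|\right)\leqslant C\omega U .
\end{equation}
So $|u|\leqslant C\omega$. By the mean value theorem $|u'|\leqslant C\omega$ at some point of $[0,1]$, and by Eq.~(\ref{ueq}) the same then holds on all of $[0,1]$. Hence $|u|\leqslant C\omega Y_0$ on $[0,T]$.

Finally put $\hat h=\nu\gamma$, where the number $\nu$ is defined, in imitation of Eq.~(\ref{eL}), by
\begin{equation}\label{nu}
6\nu\int\gamma^2=\int\gamma(2-\hat Y)-\frac{2\eps}{h(T)}\int h\left(W-B/H\right).
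\end{equation}
We have $\int\gamma^2=\frac43+O(\omega)$, and the right-hand side is $2+O(\omega)$. So $\nu=\frac14+O(\omega)$, and altogether
\begin{equation}\label{out}
\hat h=h_0\,(1+O(\omega)),\qquad\hat Y=Y_0\,(1+O(\omega)).
\end{equation}
Because $\frac14\leqslant e^{T-\xi}h_0\leqslant1$, the triple $(\hat h,\hat Y,f)$ is again admissible.

\subsubsection*{Step 4: Closing the loop}

Let $K>1$ be a constant to be chosen, and define $T_\pm$ by $e^{-T_-}=K\eps$ and $e^{-T_+}=\eps/K$. Once $\eps$ is small, depending on $K$, Steps 1--3 apply to every $T\in[T_-,T_+]$ with constants independent of $K$.

Identify functions on $[0,T]$ with functions on $[0,1]$ by rescaling. Let $\mathcal{K}\subset\mathbb{R}\times C[0,1]^3$ be the set of quadruples $(T,\,e^{T-\xi}h,\,Y/Y_0,\,f_*)$ such that $T\in[T_-,T_+]$, the first two conditions of Eq.~(\ref{adm}) hold, and $0\leqslant f_*\leqslant1$. This set is closed, bounded and convex. Given one of its points, apply Steps 1--3 with $\bar f=\max(f_*,f_-)$, and send the point to
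\begin{equation}
(\hat T,\,e^{T-\xi}\hat h,\,\hat Y/Y_0,\,f),
\end{equation}
where $\hat T$ is the point of $[T_-,T_+]$ nearest to $T+2-\hat Y'(0)$. This defines a map from $\mathcal{K}$ to itself.

\emph{The map has relatively compact image.} For this claim and the next, constants may depend on $\eps$, $m$ and $K$. Eqs.~(\ref{P1}) and (\ref{f2}), followed by a sum over dyadic intervals, give uniformly on $\mathcal{K}$
\begin{equation}\label{ui}
\int_0^x\left(\xi|s|+|j|\right)=O(x^{1/8}),\qquad\mathcal{S}(\xi)=O(\xi^{-7/8}).
\end{equation}
Away from $\xi=0$, integrating Eqs.~(\ref{eP}) and (\ref{ef}) from $T$ bounds $P'$ and $f'$. Thus $P$, $f$, $\gamma$ and $\gamma\hat Y'$ are bounded and equicontinuous on $[0,T]$. So is $\hat Y/Y_0=(\xi/Y_0)\int_0^1\hat Y'(x\xi)\,\dd x$. The claim follows from the Arzel\`a--Ascoli theorem.

\emph{The map is continuous.} Let a sequence of data converge, and pass to a subsequence along which the outputs converge. The limit of $P$ solves the limiting problem of Step 1. The coefficients of $E$, divided by their limits, then tend uniformly to $1$, so by lower semicontinuity the limit of $f$ is a nonnegative minimizer. The integrated equations show that $P'$ and $f'$, and hence $s$, $j$ and $q$, converge locally uniformly on $(0,T]$. By Eq.~(\ref{ui}) we may pass to the limit in the definitions of $\gamma$, $\hat Y$ and $\nu$. Each limiting problem has a unique solution, so the map is continuous.

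By Schauder's theorem, a continuous self-map of a closed convex subset of a Banach space has a fixed point if its image is relatively compact. At our fixed point, $\bar f=f$, $Y=\hat Y$ and $h=\hat h$, so $q=h'/h$ and $\nu=h(T)$. Hence Eqs.~(\ref{eP})--(\ref{bc}) hold, and Eq.~(\ref{nu}) becomes Eq.~(\ref{eL}).

It remains to prove Eq.~(\ref{nocone}). By Eq.~(\ref{dbound}), $qY\to0$ at the bolt, so Eq.~(\ref{sum}) applies. Its first integral is at most $C$, by Eqs.~(\ref{P2}) and (\ref{f1}). It is at least $c-Ce^{-T}$, by Eq.~(\ref{f3}) and the bound $B/H\geqslant-Ce^{-2T}/M\geqslant-Ce^{-T}$. Its last integral lies between $0$ and $C(e^{-T}+\eps^2)$, by Eq.~(\ref{dbound}) and the bound on $1-q_0$. Since $Y(T)=1+O(\omega)$, we conclude that
\begin{equation}\label{sign}
c\eps-C\left(e^{-T}+\eps^2\right)\leqslant Y'(0)-2\leqslant C\eps-\tfrac12e^{-T},
\end{equation}
with $c$ and $C$ depending only on $\beta$.

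Now choose $K>\max(2C,2C/c)$, and then choose $\eps_0$ small. If $T=T_-$, Eq.~(\ref{sign}) gives $Y'(0)<2$, so $\hat T>T$. If $T=T_+$, it gives $Y'(0)>2$, so $\hat T<T$. The fixed point therefore has $T_-<T<T_+$, and then $\hat T=T$ forces $Y'(0)=2$. Together with Eq.~(\ref{out}), this also proves (i).

\subsubsection*{Step 5: Smoothness}

The solution is smooth on $(0,T]$, where the equations are regular, so only the bolt needs attention. In this step, constants may depend on the solution. From Eqs.~(\ref{f2}), (\ref{dbound}) and (\ref{ui}) we have $f=O(\xi^{1/16})$ and $q=O(\xi^{-7/8})$. Eqs.~(\ref{eP}) and (\ref{eY}) then give $P\in C^1[0,T]$ and $Y'=2+O(\xi^{1/8})$. We may therefore define $\kappa$ and $\varphi$ by
\begin{equation}\label{kappa}
\kappa(\xi)=\exp\int_0^\xi\frac{2P-Y'}{Y},\qquad f=\sqrt{\kappa Y}\,\varphi,
\end{equation}
and $\kappa$ is continuous and positive. Since $\sqrt{\kappa Y}$ has logarithmic derivative $P/Y$, Eq.~(\ref{ef}) integrates to
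\begin{equation}\label{varphi}
\varphi'=-\frac{1}{H\kappa Y^2}\int_0^\xi\kappa Y\varphi\left[(HP)'+\tfrac12\beta H^2(1-\kappa Y\varphi^2)\right].
\end{equation}
There is no constant of integration, because $H\kappa Y^2\varphi'=H\sqrt{\kappa Y}\,(Yf'-Pf)$ tends to zero along a sequence $\xi\to0$, by finiteness of the energy.

The bracket in Eq.~(\ref{varphi}) is $O(\xi^{-7/8})$. So $\varphi=O(\xi^{-\alpha})$, with $0\leqslant\alpha<1$, implies $\varphi'=O(\xi^{-\alpha-7/8})$. Starting from $\alpha=7/16$, four iterations show that $\varphi$ is bounded. Then $\varphi'=O(\xi^{-7/8})$, and $\varphi$ is continuous. It follows that
\begin{equation}\label{sreg}
s=\kappa Y\varphi'^2+2\kappa P\varphi\varphi'
\end{equation}
is integrable. Hence $q$ is bounded, by Eq.~(\ref{dbound}), and continuous on $[0,T]$, by Eq.~(\ref{eq}).

We have established the case $n=0$ of the following statement: $q,\kappa,\varphi\in C^n[0,T]$ and $P,Y\in C^{n+1}[0,T]$. Suppose that it holds for some $n$.
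\begin{itemize}
\item[(1)] We have $h\in C^{n+1}$ and $f^2/Y=\kappa\varphi^2\in C^n$, so Eqs.~(\ref{eP}) and (\ref{eY}) give $P,Y\in C^{n+2}$.
\item[(2)] The function $2P-Y'$ lies in $C^{n+1}$ and vanishes at $0$, so Eq.~(\ref{kappa}) gives $\kappa\in C^{n+1}$.
\item[(3)] The integrand in Eq.~(\ref{varphi}) is $\xi$ times a $C^n$ function. The integral is thus $\xi^2$ times a $C^n$ function, and $\varphi\in C^{n+1}$.
\item[(4)] Eqs.~(\ref{sreg}) and (\ref{eq}) give $q\in C^{n+1}$.
\end{itemize}
By induction, $h$, $Y$, $P$ and $f/\sqrt{\xi}$ are smooth functions of $\xi$ up to the bolt.

Put $\xi=r^2/2$. Then $Y/r^2$ is a smooth function of $r^2$ that equals $1$ at $r=0$, so the metric is smooth, with $(r,\psi)$ as polar coordinates normal to the bolt. The gauge transformation $e^{-i\psi}$ turns the matter fields into $\Phi=vfe^{-i\psi}$ and $A=(P-1)\sigma+\cos\theta\,\dd\phi$, both of which are smooth at $r=0$. (Near the poles of the 2-sphere one uses $\psi\pm\phi$ instead of $\psi$.) Thus $\Phi$ is a smooth section of a line bundle, and it winds once around the bolt.

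At $\xi=T$ all first derivatives vanish, and the equations are invariant under $\xi\mapsto2T-\xi$. The solution therefore extends smoothly to the double.

\subsubsection*{Step 6: The action and the Lorentzian universe}

The trace of the Einstein equations reduces the Lagrangian to $-\Lambda/(8\pi G)-V+F_{\mu\nu}F^{\mu\nu}/(4e_0^2)$. The volume element, integrated over the angles, is $8\pi^2h^2\dd\xi$. Hence
\begin{equation}
I=-\frac{\pi}{G}\int\left[3h^2+\eps hW-\frac{\eps}{m^2}\left(B+2P^2\right)\right].
\end{equation}
By (i), $\int3h^2=\frac14+O(\eps)$. The other terms are $O(\eps)$, by Eqs.~(\ref{P1}) and (\ref{src}) and $m\geqslant1$. This proves (ii).

Near $\Sigma$, the functions $h,Y,f,P$ are even and analytic in the proper distance from $\Sigma$. They thus continue to a real, time-symmetric Lorentzian solution, which we follow for $t\geqslant0$ by a variant of Wald's no-hair argument \cite{Wald}. We have $a^2=4hY^{1/3}$, and the spatial scalar curvature is $\mathcal{R}=2Y^{1/3}(4-Y)/a^2\leqslant6/a^2$. Let $\varsigma^2$ be half the squared norm of the shear, $\varrho$ the matter density and $p$ the mean pressure. For the Abelian Higgs model, $0\leqslant\frac23(\varrho-V)\leqslant\varrho+p\leqslant2\varrho$. The Hamiltonian constraint and the Raychaudhuri equation give
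\begin{align}
\Theta&=8\pi G\varrho+\varsigma^2+\tfrac12\left(6/a^2-\mathcal{R}\right),\label{L1}\\
\dot\Theta&=-\frac{\dot a}{a}\left[24\pi G(\varrho+p)+6\varsigma^2+6/a^2-\mathcal{R}\right],\label{L2}\\
3\ddot a/a&=\Lambda-2\varsigma^2-4\pi G(\varrho+3p)\geqslant\Lambda-2\Theta .\label{L3}
\end{align}
Each of the three terms in Eq.~(\ref{L1}) is nonnegative.

At $t=0$ we have $\dot a=0$ and $a=1+O(\eps)$, so $\Theta(0)\leqslant C\eps$. By Eq.~(\ref{L3}) the universe starts to expand. While it expands, $\Theta$ cannot increase, so $\ddot a/a\geqslant1/2$ and the expansion continues. Thus $0\leqslant\Theta\leqslant\Theta(0)$ as long as the solution exists. This bounds $\ln h$, $\ln Y$, $f$, $P$ and their first derivatives on finite time intervals, so the solution exists for all $t$.

For $t\geqslant1$, $\dot a/a$ is bounded above and below by positive constants. The bracket in Eq.~(\ref{L2}) is at least $2(\Theta-8\pi GV)$, so $\Theta-8\pi GV$ is integrable in time. In particular, $\dot f^2$ and $f^2P^2/(hY)$ are integrable. Evaluating Eq.~(\ref{L1}) at $t=0$ with Eqs.~(\ref{P1}), (\ref{f1}) and (\ref{out}) gives the further bound $\Theta(0)\leqslant C\eps^2m^2$. Since $8\pi GV=\frac14\eps\beta m^2(1-f^2)^2\leqslant\Theta(0)$, the field $f$ stays close to $1$ for all time.

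Now integrate the Higgs equation
\begin{equation}
\ddot f+3\frac{\dot a}{a}\dot f+\frac{P^2f}{hY}=\frac{\beta m^2}{2}f(1-f^2)
\end{equation}
against a fixed bump function translated to $[t,t+1]$, integrating the first term by parts. As $t\to\infty$, the left-hand side tends to zero, and so does the oscillation of $f$ on this interval. Hence $f\to1$ and $V\to0$. Since $\Theta$ is monotone and $\Theta-8\pi GV$ is integrable, $\Theta\to0$. By Eq.~(\ref{L1}), $\varrho$ and $\varsigma$ tend to zero too. This proves (iii), and with it the Theorem. \hfill$\square$

\section{Discussion}

The two candidates left open in \cite{OY} have different fates. The ``something-to-something'' geometry built from $\Sp^4$ ceases to be a solution once its slices are made projective, and its defect cancels its action. The ``nothing-to-something'' geometry survives: it is the limit of real, nonsingular instantons on a spin manifold. Their actions converge to the orbifold value, so in this resolution the fixed point makes no contribution of its own. A nearly de Sitter $\RP^3$ universe can thus be created with the semiclassical weight
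\begin{equation}
\exp\left[\frac{\pi\ell^2}{2G}\bigl(1+O(Gv^2)\bigr)\right],
\end{equation}
without recourse to singular or complex geometries. The Higgs field vanishes only on the bolt, so the string lies entirely in the Euclidean region and the new universe contains none.

The small departure from exact $\dS[\RP^3]$ is unavoidable. Smooth Euclidean solutions of this theory are analytic in harmonic coordinates and Coulomb gauge. Exact de Sitter data on $\Sigma$ would therefore force constant curvature everywhere. The double would be $\Sp^4$ or $\RP^4$, and neither is cut in two by a totally geodesic $\RP^3$.

It is instructive to compare our solution with an idealized, infinitely thin string of tension $\mu$. The metric is then Page's local solution \cite{Page}, with a conical deficit $8\pi G\mu$ on the bolt. Writing $Q(x)=3+6x^2-x^4$ and $b=\tanh(T/2)$, it reads
\begin{equation}
h=\nu\ell^2(1-q_0^2),\qquad Y=1-(4\nu-1)\frac{Q(q_0)}{(1-q_0^2)^2},\qquad\nu=\frac{1+b^2}{Q(b)},\qquad1-4G\mu=\frac{2b(3+b^2)}{Q(b)} .
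\end{equation}
For small $G\mu$ this gives $e^{-T}\simeq4G\mu$, in line with part (i) of the Theorem. The action of the string cancels that of the conical curvature, leaving
\begin{equation}
-2I=4\nu^2b(3-b^2)\,S_{\dS}=\tfrac12S_{\dS}\left[1-32(G\mu)^2+O\bigl((G\mu)^3\bigr)\right].
\end{equation}
This suggests that the error in part (ii) is really of second order, although we have proved only the first-order bound.

Some questions remain. We have not made $\eps_0$ explicit, nor shown that the instanton is unique. We have not studied its fluctuations; since the tension favors a smaller bolt and $\Lambda$ a larger one, we expect the size of the bolt to be a negative mode. Whether this saddle dominates over the complex ones of \cite{Cotler} depends on the contour of the gravitational path integral, which our results do not determine. Finally, the singularities $\mathbb{C}^2/\Gamma$ with $\Gamma\subset\text{SU}(2)$ are all resolved by trees of 2-spheres. It would be interesting to know whether strings wrapped on these spheres give nonsingular instantons for the corresponding space forms, such as the Poincar\'e dodecahedral space.

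\end{document}
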